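# Oblique sonic shocks in steady potential flow: uniqueness, global stability and breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai recently constructed a local Lipschitz flow behind an oblique sonic shock that enters a centered expansion fan. We treat general incoming flows under one sign condition, and show that the opposite sign admits no sonic–supersonic solution. We prove uniqueness, optimal regularity, and an asymptotic law at the sonic line that depends neither on the gas nor on the incoming flow. For small one-sided perturbations we prove that the solution is global and converges to a straight shock. For Lai's fan with small turning angle $\varepsilon$, we prove that the gradient blows up at a distance of exact order $\sqrt\varepsilon$.

## 1. Introduction

### 1.1 The problem

Steady potential flow of a polytropic gas satisfies
$$
\operatorname{div}(\rho U)=0,\qquad \operatorname{curl}U=0,\qquad \frac{q^2}{2}+\frac{c^2}{\gamma-1}=\text{const},\qquad c^2=\gamma\rho^{\gamma-1},\quad\gamma>1. \tag{1.1}
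$$
Here $q=|U|$. We write $\theta$ for the flow angle, $M=q/c$ for the Mach number and $c_*$ for the critical speed.

A uniform supersonic stream $U_0$ of density $\rho_0$ meets a straight ramp with tip $O$. The ramp angle is such that the state $U_*$ behind the attached shock is exactly sonic. Its density is $\rho_*>\rho_0$. Let $P$ be a point of the shock, and let $D$ be the foot of the perpendicular from $P$ to the ramp. We use coordinates $(X,Y)$ with origin $D$ and with the $X$-axis along the ramp, so that
$$P=(0,\ell),\qquad U_*=(c_*,0).$$
These background data are fixed, and all constants may depend on them.

The direction $e=\overrightarrow{OP}/|OP|$ is transversal to the Mach lines of $U_0$. Fix a narrow closed sector $\mathcal C$ with vertex $P$ and axis $e$ that contains no Mach direction of $U_0$. Let $z$ denote distance from $P$. Beyond $P$ the shock runs into a given incoming flow $V$, which solves (1.1) in $\mathcal C$ and has $V(P)=U_0$.

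We seek a $C^1$ shock issuing from $P$ and a Lipschitz solution $U$ of (1.1) between the shock and the ramp, such that:

- $U=U_*$ on $PD$, and $\theta=0$ on the ramp;
- $U$ and $V$ satisfy the Rankine–Hugoniot conditions on the shock;
- $q\ge c_*$.

Let $t$ and $m$ be the potential and the stream function of $U$, both zero at $D$. A *solution of length $T$* is one defined up to the equipotential $t=T$, on a region that $(t,m)$ maps in a bi-Lipschitz way onto
$$\Omega_T=\{0\le t\le T,\ 0\le m\le h(t)\},\qquad h(0)=h_0:=\rho_*c_*\ell .$$
The mapping property is automatic while $U$ stays close to $U_*$ (§2.1). Thus every solution defined near $PD$ restricts to a solution of some positive length. A *global* solution is a solution of every length.

### 1.2 Previous results

Global stability of oblique shocks is known when the downstream state is strictly supersonic [2, 14] or strictly subsonic [1]. Sonic–supersonic flows without a free shock boundary were constructed by Wang and Xin [13], Hu and Li [6], and Qian, Wang and Zhang [11], among others.

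For the problem above, the best result I know is due to Lai [7, Theorem 1.2]. He takes $1<\gamma<3$, and $V$ is the centered expansion fan issuing from a corner of the opposite wall of a duct. He proves that a Lipschitz solution exists near $PD$, with $q>c_*$ off $PD$. The proof is by compactness. It does not address uniqueness, further regularity, or continuation.

### 1.3 New results

For $V$ near $U_0$, let $Q(V)$ be the speed behind the weak shock that turns $V$ into the direction of the ramp. We show in §2.1 that $Q$ is smooth, that $Q(U_0)=c_*$, and that $Q$ has positive derivatives with respect to the speed and the angle of $V$. Put
$$a_P=\partial_e\,[Q(V)](P).$$
For $0<\varepsilon\le1\le\Lambda$, consider the following hypothesis.

**(A)** On $\mathcal C\cap\{z\le1/\Lambda\}$, $V$ is $C^2$ and $|\nabla V|+|\nabla^2V|\le\Lambda\varepsilon$. Moreover $a_P\ge\varepsilon/\Lambda$.

Every $C^2$ incoming flow with $a_P>0$ satisfies (A) with $\varepsilon=1$ and some $\Lambda$. This includes Lai's fan, across which both the speed and the angle increase.

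Let $\Pi_\ell$ solve
$$
\Pi''=6\Pi^2,\qquad \Pi'(0)=0,\qquad \Pi(0)=\frac{\omega^2}{\ell^2},\qquad \omega=\int_1^\infty\frac{du}{2\sqrt{u^3-1}}=1.2143\ldots
$$
The first integral $\Pi'^2=4(\Pi^3-\Pi(0)^3)$ shows that $\Pi_\ell$ blows up exactly at $\ell$. It is a translate of a Weierstrass function with $g_2=0$, so
$$\Pi_\ell(Y)=(\ell-Y)^{-2}+O((\ell-Y)^4),\qquad \Pi_\ell'(Y)=2(\ell-Y)^{-3}+O((\ell-Y)^3). \tag{1.2}$$

We write $f\asymp g$ if $f/g$ lies between two positive constants.

**Theorem 1 (existence, uniqueness and structure).** *Assume (A).*

**(a)** *There are $T_1,C>0$, depending on $\Lambda$ but not on $\varepsilon$, such that there is exactly one solution of each length $T\le T_1$. It satisfies $q>c_*$ off $PD$ and $|\nabla U|\le C\varepsilon$.*

**(b)** *The shock is $C^2$, and $U$ is $C^1$ up to the boundary except at $P$. For small $X>0$, with constants depending on $V$,*
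$$M^2-1\asymp\frac{X^2}{X+(\ell-Y)^2},\qquad |\nabla U|\asymp\frac{X}{X+(\ell-Y)^2}.$$
*Thus $U$ joins $U_*$ in a $C^1$ way across $PD\setminus\{P\}$, and $\nabla U$ has no limit at $P$.*

**(c)** *Locally uniformly for $0\le Y<\ell$,*
$$\lim_{X\downarrow0}\frac{M^2-1}{X^2}=\Pi_\ell(Y).$$
*In particular $M^2-1\sim\omega^2X^2/\ell^2$ on the ramp, whatever $\gamma$, $U_0$ and $V$ are.*

**(d)** *If, instead of (A), $V$ is $C^1$ near $P$ and $a_P<0$, then there is no solution of any positive length.*

For the global result we add a second hypothesis.

**(B)** $V$ is Lipschitz on all of $\mathcal C$ and piecewise $C^2$, the pieces being separated by at most $\Lambda$ Mach lines. It satisfies
$$
|\nabla V|\le\frac{\Lambda\varepsilon}{(1+z)^{1+\sigma}},\qquad |\nabla^2V|\le\frac{\Lambda\varepsilon}{(1+z)^{2+\sigma}},\qquad Q(V)-c_*\ge\frac\varepsilon\Lambda\min(z,1).
$$

Under (B), $V$ has a limit $V_\infty=U_0+O(\varepsilon)$ at infinity. No monotonicity is assumed away from $P$.

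**Theorem 2 (global stability).** *Fix $\Lambda\ge1$ and $0<\sigma<1+\rho_*/\rho_0$. There are $\varepsilon_0,C>0$ such that, if (A) and (B) hold with $\varepsilon\le\varepsilon_0$, there is a unique global solution. It has $q>c_*$ off $PD$, and*
$$
|\nabla U|\le\frac{C\varepsilon}{(1+X)^{1+\sigma}},\qquad |U-U_\infty|\le\frac{C\varepsilon}{(1+X)^{\sigma}},\qquad U_\infty=(Q(V_\infty),0).
$$
*The shock direction converges, at the rate $\varepsilon(1+X)^{-\sigma}$, to that of the straight shock joining $V_\infty$ to $U_\infty$.*

**Theorem 3 (lifespan in Lai's problem).** *Let $V$ be Lai's centered fan, with fixed center and total turning angle $\varepsilon$, followed by its uniform end state. For small $\varepsilon$, the supremum $T_\varepsilon$ of the lengths of solutions satisfies*
$$C^{-1}\sqrt\varepsilon\le T_\varepsilon\le C\sqrt\varepsilon .$$
*The shock has already crossed the whole fan at $t\asymp\varepsilon$. As $t\uparrow T_\varepsilon$, the flow stays uniformly supersonic and $\nabla U$ becomes unbounded.*

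So Lai's theorem has no global version for a weak fan from a sharp corner at a fixed distance. Theorem 2 does apply, for small $\varepsilon$, to two closely related flows.

1. A centered fan of turning angle $\varepsilon$ whose center is at distance $1/\varepsilon$ from $P$.
2. The simple wave produced in Lai's duct by a *rounded* corner $y=1+\varepsilon g(x)$. Here $g\in C^3[0,\infty)$, $g(0)=g'(0)=0<g''(0)$, $g'>0$ on $(0,\infty)$, and $g'$ is eventually constant.

In both cases we continue $V$ to all of $\mathcal C$ along its straight Mach lines. The wave meets $\mathcal C$ in a bounded set, its first two derivatives are $O(\varepsilon)$ there, and $Q(V)-c_*\asymp\varepsilon\min(z,1)$. In an actual duct, the solution describes the flow until the shock reaches the opposite wall.

The case $a_P=0$ and solutions with subsonic regions are not treated here.

**Methods and credit.** We work in the potential plane, as in [13]. The supersonic regularization and the weighted bound at the wall follow Lai [7]. The Riccati equation along characteristics is due to Lax [8], and the relative energy method to Dafermos and DiPerna [3].

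The global proof combines boundary damping, in the spirit of Greenberg and Li [4], with a cancellation of the quadratic steepening between successive reflections. Such a cancellation is familiar in the acoustics of open tubes [12]. Separated solutions like the one behind Theorem 1(c) are classical in the theory of straight sonic lines; see [5, 10]. What we prove is that the shock problem selects this profile.

## 2. Reduction to a wave problem

### 2.1 The potential plane

Put
$$w=\int_{c_*}^q\frac{\rho(s)}{s}\,ds,\qquad K(w)=\frac{M^2-1}{\rho^2}.$$
Then $K(0)=0$ and $\kappa:=K'(0)=(\gamma+1)/\rho_*^3>0$. The physical coordinates are recovered from
$$dX+i\,dY=e^{i\theta}\Big(\frac{dt}{q}+\frac{i\,dm}{\rho q}\Big). \tag{2.1}$$
Since $d(\rho q)/dq=\rho(1-M^2)$, this form is closed exactly when $K(w)w_t=\theta_m$ and $\theta_t=w_m$.

On the shock, $U-V$ is normal and $\rho U-\rho_VV$ is tangential. Eliminating the shock direction gives
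$$G:=\rho q^2+\rho_Vq_V^2-(\rho+\rho_V)\,qq_V\cos(\theta-\theta_V)=0 .$$
Let $L>0$ be the common tangential velocity, and let $N<N_V$ be the normal velocities. Then
$$\rho N=\rho_VN_V,\qquad qq_V\cos(\theta-\theta_V)=L^2+NN_V,\qquad qq_V\sin(\theta-\theta_V)=L(N_V-N).$$
At the background shock, where $M=1$, these relations give
$$
\begin{aligned}
qG_q&=(\rho-\rho_V)L^2>0,\\
G_\theta=-G_{\theta_V}&=(\rho+\rho_V)L(N_V-N)>0,\\
q_VG_{q_V}&=-\rho_V(M_V^2-1)N_V(N_V-N)-(\rho-\rho_V)L^2<0 .
\end{aligned}
$$
Hence $G=0$ can be solved locally as $w=F(\theta,V)$. We have $F(0,V)=w(Q(V))$, and the stated properties of $Q$ follow.

Along the shock, $dm/dt=\rho N/L=:H(\theta,V)$. Put $k=H(0,U_0)>0$. The formulas above yield
$$b_*:=-F_\theta(0,U_0)=\frac{\rho\,G_\theta}{qG_q}=\Big(1+\frac{\rho_*}{\rho_0}\Big)k>2k. \tag{2.2}$$

Regard $V$ as a function of its own potential and stream function, normalized to equal $(0,h_0)$ at $P$. By the jump conditions, these agree with $(t,m)$ on the shock. A dot will denote $d/dt$ along the shock, and we call $t$ time. The problem becomes
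$$
\begin{cases}
K(w)w_t=\theta_m,\quad \theta_t=w_m,\quad w\ge0&\text{in }\Omega_T,\\
\theta=0&\text{on the wall }m=0,\\
w=F(\theta,V),\quad \dot h=H(\theta,V)&\text{on the shock }m=h(t),\\
w=\theta=0,\quad h=h_0&\text{at }t=0 .
\end{cases} \tag{2.3}
$$

We fix a small neighborhood $\mathcal N$ of $(w,\theta,V)=(0,0,U_0)$. On it, $K$ is small and $K'$, $H$, $-F_\theta$ are close to $\kappa$, $k$, $b_*$. In particular, the shock stays in $\mathcal C$.

For states in $\mathcal N$, all these changes of variables are bi-Lipschitz. Indeed, their derivatives are uniformly close to fixed invertible matrices, and any two points of their domains are joined by a path of length comparable to their distance.

Conversely, a solution of (2.3) with states in $\mathcal N$ gives a physical solution through (2.1). The upstream and downstream images of the curve $m=h(t)$ coincide. Both start at $P$, and both have velocity $1/L$ times the unit vector orthogonal to $U-V$.

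### 2.2 Rays

Where $w>0$, define
$$
\lambda=\sqrt{K(w)},\qquad \nu=\int_0^w\lambda,\qquad r=\nu+\theta,\qquad s=\nu-\theta,\qquad D_\pm=\lambda\partial_t\pm\partial_m .
$$
Then $D_-r=0$ and $D_+s=0$. So $r$ is constant on *downward* characteristics, which run from the shock to the wall, and $s$ is constant on *upward* ones. A *ray* is a broken characteristic obtained by reflecting at the wall and at the shock. Its pieces are *legs*, and their lengths are measured in $m$.

Put $R=r_t/\lambda$ and $S=s_t/\lambda$. Then
$$
\begin{gathered}
w_t=\tfrac12(R+S),\qquad \theta_t=w_m=\tfrac12\lambda(R-S),\qquad \theta_m=\lambda^2w_t,\\
D_-w=\lambda S,\qquad D_+w=\lambda R,\qquad r_m=\lambda^2R,\qquad s_m=-\lambda^2S .
\end{gathered} \tag{2.4}
$$
Along a ray, let $Z=\lambda^{3/2}R$ on downward legs and $Z=\lambda^{3/2}S$ on upward legs. On the shock put
$$
\begin{gathered}
a=F_V\cdot\dot V,\qquad b=-F_\theta,\qquad A=\lambda^{3/2}a,\\
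\alpha=(1+b\lambda)(1+\dot h\lambda),\qquad \beta=(1-b\lambda)(1-\dot h\lambda).
\end{gathered}
$$
We take $\mathcal N$ so small that $\frac12\le\beta\le1\le\alpha\le2$.

In the next two lemmas, $V$ is Lipschitz and the states lie in $\mathcal N$. Both lemmas remain valid if a small constant is added to $F$.

**Lemma 1.** *For a Lipschitz solution with $w>0$, the following hold along almost every ray. On the legs, for every real $\tau$,*
$$
\begin{aligned}
D_-(\lambda^\tau R)&=-\tfrac12\lambda'(w)\,\lambda^\tau R\,\big(R+(3-2\tau)S\big),\\
D_+(\lambda^\tau S)&=-\tfrac12\lambda'(w)\,\lambda^\tau S\,\big(S+(3-2\tau)R\big).
\end{aligned} \tag{2.5}
$$
*At the wall, $R=S$. Along an arc containing no shock reflection,*
$$
Z_{\rm end}=\frac{Z_{\rm start}}{1+IZ_{\rm start}},\qquad 1+IZ_{\rm start}>0,\qquad I=\int\frac{K'}{4\lambda^{5/2}}\,|dm| . \tag{2.6}
$$
*At the shock,*
$$\alpha R+\beta S=2a,\qquad\text{that is,}\qquad \alpha Z_{\rm out}+\beta Z_{\rm in}=2A, \tag{2.7}$$
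*and*
$$(1+b\lambda)\dot w=a+b\lambda(1-\dot h\lambda)S. \tag{2.8}$$

*Proof.* Write the downward characteristics as $t=\mathcal T(m,\xi)$, with $\mathcal T_m=-\lambda$. Since $\lambda$ is locally Lipschitz, $(m,\xi)$ are locally bi-Lipschitz coordinates, and $r=r(\xi)$.

For almost every $\xi$, the function $J=\mathcal T_\xi>0$ solves $D_-J=\lambda_tJ$, and $r_t=r'(\xi)/J$. Hence
$$D_-r_t=-\lambda_tr_t=-\tfrac12\lambda'(R+S)\,r_t .$$
Together with $D_-\lambda=\lambda'\lambda S$, this gives the first equation in (2.5). The second is symmetric.

Characteristics are transversal to both boundaries. So the boundary traces can be differentiated on almost every ray, and reflection preserves null sets of rays. At the wall $r=s$, and therefore $R=S$. For $\tau=3/2$, (2.5) reads $D_\pm Z=-\frac14K'\lambda^{-5/2}Z^2$, which gives (2.6).

At the shock,
$$\dot r=\lambda(1+\dot h\lambda)R,\qquad \dot s=\lambda(1-\dot h\lambda)S,\qquad \dot w=\frac{\dot r+\dot s}{2\lambda},\qquad \dot\theta=\frac{\dot r-\dot s}2=\lambda\dot w-\dot s. \tag{2.9}$$
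Substituting into $\dot w+b\dot\theta=a$ gives (2.7) and (2.8). ∎

The next lemma is standard; compare [9].

**Lemma 2.** *Suppose Lipschitz data at $t=T$ satisfy $\min w>0$ and the two boundary conditions. Then they launch a Lipschitz solution on some interval $[T,T+\delta]$.*

*Proof.* With $y=m/h(t)$, the equations are
$$h\,r_t=(\lambda^{-1}+y\dot h)\,r_y,\qquad h\,s_t=-(\lambda^{-1}-y\dot h)\,s_y .$$
Neither speed vanishes. The boundary conditions are $s=r$ at $y=0$ and $r=\Phi(s,V)$ at $y=1$. The function $\Phi$ exists because $\partial_r(w-F)=\frac12(\lambda^{-1}+b)>0$.

Given a Lipschitz pair $(r,s)$ with the prescribed data, solve the ordinary differential equation for $h$. Then freeze the speeds and solve the transport equations with these boundary conditions.

For small $\delta$, each characteristic reflects at most once. If the given pair has Lipschitz constant $B$, the new pair has Lipschitz constant at most $Ce^{CB\delta}$, where $C$ depends only on the data. The map multiplies sup-norm distances by at most $C(1+B)\delta$. Choose $B$ large and then $\delta$ small. The map is then a contraction of a complete metric space into itself. ∎

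From now on, $c$ and $C$ denote positive constants.

## 3. Existence on an interval independent of $\varepsilon$

Assume (A). Constants in this section depend only on $\Lambda$. We have
$$a=F_V(\theta,V)\cdot\big(V_t+H(\theta,V)V_m\big).$$
Therefore, while the shock stays in $z\le1/\Lambda$,
$$a(0)=a_0:=\frac{\rho_*\,a_P}{c_*\,(U_*\cdot e)}\asymp\varepsilon,\qquad |a|\le C\varepsilon,\qquad |\dot a|\le C\varepsilon(1+|\dot\theta|). \tag{3.1}$$

Let $T_1$ be small and let $0<\eta\le\varepsilon T_1$. Regularize (2.3) by taking $w=\eta$, $\theta=0$ at $t=0$ and replacing $F$ by $F+\eta$. These data have $R=S=0$.

**Claim.** The regularized problem has a solution on $[0,T_1]$ with
$$0\le R,\,S\le4a_0. \tag{3.2}$$

Suppose this holds on $[0,T]$, where $0\le T<T_1$. By (2.4) and (2.9),
$$\eta\le w\le\eta+4a_0t,\qquad 0\le\theta\le CT_1 .$$
So the states lie well inside $\mathcal N$, and Lemma 2 extends the solution to $T+\delta$.

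For small $\delta$, each upward leg in the added strip continues a ray crossing $t=T$, with at most a wall reflection in between. By (2.6) and the continuity of $\lambda$, we get $0\le S\le5a_0$ there.

Now (2.7) and (2.9) give $|\dot\theta|\le C$. By (3.1), $a_0/2\le a\le2a_0$ on $[0,T+\delta]$ if $T_1$ is small. Since $S\ge0$, (2.8) gives
$$\dot w\ge a_0/4. \tag{3.3}$$
Also $K\le C\varepsilon T_1$. Hence, for $T_1$ small,
$$\frac{\dot A}{A}=\frac{3K'}{4K}\,\dot w+\frac{\dot a}{a}\ge\frac c{T_1}-C>0 .$$
Thus $A$ is increasing. This is what prevents compression, however many reflections occur.

Indeed, consider a ray arriving at the shock at a time $t\le T+\delta$. If it has not met the shock before, then $Z_{\rm in}=0$. Otherwise it last left the shock at a time $t'\le\min(t,T)$, with $0\le Z\le2A(t')$ by (2.7). In both cases (2.6) gives
$$0\le Z_{\rm in}\le2A(t).$$
As $\beta\le1$, (2.7) yields $Z_{\rm out}\ge0$.

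So $R,S\ge0$ up to time $T+\delta$, and $R\le2a\le4a_0$ on the shock. By (2.5) with $\tau=0$, the values of $R$ and $S$ carried by a ray do not increase between shock reflections. Therefore (3.2) holds on $[0,T+\delta]$. Since (3.2) is a uniform Lipschitz bound, it also passes to the right endpoint of any interval on which it holds. The claim follows.

We need two further bounds that are uniform in $\eta$.

First, follow the downward characteristic through $(t,m)$ back to its starting time $t_0\ge0$, on the shock or on the initial line. Along it, $w$ is nondecreasing by (2.4). Thus $w(t,m)\ge a_0t_0/4$ and $t-t_0\le h(t)\lambda(t,m)$. It follows that
$$w(t,m)\ge c\min(\varepsilon t,\,t^2). \tag{3.4}$$

Second, (2.5) with $\tau=-1$ gives $D_-(R/\lambda)\le-\frac14K'(R/\lambda)^2$. A leg from the shock to the wall has length at least $h_0$, and a leg from the initial line carries $R=0$. Hence $R/\lambda\le C$ at the wall. Since $S/\lambda$ does not increase on upward legs,
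$$0\le S\le C\lambda. \tag{3.5}$$

Let $\eta\to0$ and apply the Arzelà–Ascoli theorem in the coordinates $(t,m/h(t))$. Along a subsequence, $(w,\theta)$ converges uniformly, its derivatives converge weak-$*$, and $h$ converges in $C^1$. The limit solves (2.3) and satisfies (3.3) and (3.4).

The inequalities (3.2) and (3.5) also pass to the limit. They are linear in the derivatives, with coefficients that converge locally uniformly in $t>0$. By (2.4),
$$|\nabla U|\asymp R+S\le C\varepsilon .$$
This proves the existence part of Theorem 1(a).

## 4. Uniqueness and the sign condition

**Proposition 3.** *Let $V$ be Lipschitz. Let $(\bar w,\bar\theta,\bar h)$ be a Lipschitz solution of (2.3) on $[0,T]$ with states in $\mathcal N$. Suppose that $\bar w>0$ for $t>0$, and that $\bar w_t\ge0$ for $0<t<t_1$, for some $t_1>0$. Then it is the only solution of length $T$.*

*Proof.* Let $(w,\theta,h)$ be another solution. It suffices to prove agreement slightly beyond any time up to which the two agree. By continuity, we may therefore assume that both have states in $\mathcal N$.

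Write $\delta w=w-\bar w$, and similarly $\delta\theta$ and $\delta h$. Put
$$
\mathcal E=\tfrac12(\delta\theta)^2+\int_{\bar w}^w(\xi-\bar w)K(\xi)\,d\xi,\qquad
\mathcal R=\int_{\bar w}^w\big(K(\xi)-K(\bar w)\big)\,d\xi .
$$
Since $w,\bar w\ge0$, we have $\mathcal E\ge0$, with equality only when the states agree. Since $K'>0$, we have $0\le\mathcal R\le C(\delta w)^2$. The equations give, almost everywhere,
$$\mathcal E_t=(\delta\theta\,\delta w)_m-\bar w_t\,\mathcal R. \tag{4.1}$$
For $t<t_1$, the last term is nonpositive. For $t\ge t_1$, $\bar w$ is bounded below, so $(\delta w)^2\le C\mathcal E$. In both cases $-\bar w_t\mathcal R\le C\mathcal E$.

Let $g=\min(h,\bar h)$. At $m=g(t)$, the two shock conditions and Lipschitz continuity give
$$\delta w=-\tilde b\,\delta\theta+O(|\delta h|),\qquad \delta\dot h=O(|\delta\theta|+|\delta h|),$$
with $\tilde b$ close to $b_*$. Moreover $\dot g$ is close to $k$, and
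$$\mathcal E\le\tfrac12(\delta\theta)^2+\tfrac12\Big(\sup_{\mathcal N}K\Big)(\delta w)^2 .$$
Since $b_*>2k$ and $\mathcal N$ is small, at $m=g(t)$ we obtain
$$\delta\theta\,\delta w+\dot g\,\mathcal E\le-k(\delta\theta)^2+C(\delta h)^2,\qquad \frac d{dt}(\delta h)^2\le k(\delta\theta)^2+C(\delta h)^2 .$$
The flux in (4.1) vanishes at the wall. Hence
$$E(t)=\int_0^{g(t)}\mathcal E\,dm+(\delta h)^2$$
satisfies $E'\le CE$. Gronwall's inequality gives $E\equiv0$. ∎

The solution of §3 has $w_t\ge0$, so Theorem 1(a) is proved.

**Proof of Theorem 1(d).** Any solution has $w,\theta=O(t)$. Integrating (4.1) with $\bar w=\bar\theta=0$ over $\Omega_t$ gives
$$\int_0^{h(t)}\theta^2\,dm=O(t^3).$$
Also $\theta_m=Kw_t=O(t)$. So if $|\theta|\ge\delta t$ at some point, with $0<\delta<1$, the integral is at least $c\delta^3t^2$. Hence $\sup_m|\theta|=o(t)$.

On the shock we then have $w=F(\theta,V)=a_0t+o(t)$, with $a_0$ defined as in (3.1). If $a_P<0$, this contradicts $w\ge0$. ∎

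## 5. Structure at the sonic line

We prove Theorem 1(b) and (c). Constants may now depend on $V$.

### 5.1 Continuity of the gradient for $t>0$

Fix a point with $t>0$, one of the two characteristics through it, and a small $\delta>0$. Trace the ray backward to a time $t_*\in(0,\delta)$ at which it is away from both boundaries. By (3.4), it undergoes finitely many reflections. The corresponding rays through nearby points depend continuously on the point.

For almost every nearby point, $Z$ is obtained from its value at time $t_*$ by composing maps of the forms
$$Z\mapsto\frac Z{1+IZ},\qquad Z\mapsto\max\Big(0,\frac{2A-\beta Z}{\alpha}\Big).$$
These maps are $1$-Lipschitz on $[0,\infty)$, and their coefficients depend continuously on the point. The value at time $t_*$ lies in $[0,C\delta^{3/4}]$. Hence the essential oscillation of $Z$ at the chosen point is at most $C\delta^{3/4}$.

Since $\delta$ is arbitrary, $R$ and $S$ are continuous for $t>0$, up to both boundaries. Lemma 1 now holds along every ray. Finally, $\dot\theta=O(\lambda)\to0$ as $t\to0$, so $\dot h=H(\theta,V)$ is $C^1$ on $[0,T_1]$. Thus the shock is $C^2$.

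### 5.2 Two-sided bounds

Put
$$p_-=\frac{\kappa R}{4\lambda},\qquad p_+=\frac{\kappa S}{4\lambda},\qquad \chi=\frac{K'}\kappa=1+O(t),\qquad d=|h_0-m| .$$
By (2.4) and (2.5) with $\tau=-1$,
$$
D_-\frac1{p_-}=\chi\Big(1+\frac{5p_+}{p_-}\Big),\qquad D_+p_+=-\chi p_+(p_++5p_-),\qquad \lambda_t=\chi(p_-+p_+). \tag{5.1}
$$
By (3.5), $0\le p_+\le C$. On the shock, (3.3) gives $\lambda\asymp\sqrt t$. For small $t$, (2.7) then gives
$$R\asymp1,\qquad 1/p_-\asymp\sqrt t\qquad\text{on the shock.} \tag{5.2}$$

The downward characteristic through $(t,m)$ starts on the shock at a time $t_0>0$. This is because it carries $r\ge\nu>0$, whereas $r=0$ at $t=0$. Its length is $l=h(t_0)-m=d+O(t)$.

By (5.1) and (5.2), $1/p_-\asymp\sqrt{t_0}+l$. Also $t-t_0\le C\sqrt t\,l$, which implies $\sqrt t\le\sqrt{t_0}+Cl$. Therefore
$$p_-\asymp\frac1{\sqrt t+d},\qquad \lambda\asymp\frac t{\sqrt t+d}. \tag{5.3}$$
For $m\le h_0$, the second estimate follows by integrating $\lambda_t$. For $m>h_0$, it follows from $d=O(t)$ and $w_m=O(\sqrt t)$, by comparison with the value on the shock.

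By (2.4) and (2.9), $\theta=O(t^{3/2})$. So (2.1) gives
$$X=\frac t{c_*}+O(t^{3/2}),\qquad Y=\frac m{\rho_*c_*}+O(t). \tag{5.4}$$
Since $M^2-1=\rho^2\lambda^2$ and $|\nabla U|\asymp\lambda(p_-+p_+)$, Theorem 1(b) follows.

We record one more consequence. For small $t>0$, every upward characteristic starts on the wall at a positive time. Indeed, traced backward it enters $m<h_0$ at a positive time, because $1/\lambda>\dot h$. There $dt/dm=\lambda\le Ct/d$, so it cannot reach $t=0$. In particular,
$$s>0\quad\text{for small }t>0. \tag{5.5}$$

### 5.3 The universal profile

Integrating the first equation of (5.1) and using (5.3) gives $1/p_-=d+O(\sqrt t+d^2)$. Hence
$$p_-\ge\frac1{d+C\sqrt t}-C .$$
For small $t$ we have $D_+p_+\le-4p_-p_+$. Integrating from the wall gives
$$p_+\le C(d+\sqrt t)^4\qquad(m<h_0).$$
Insert this in the first equation of (5.1). The part of the characteristic in $m\ge h_0$ contributes only $O(t)$, so
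$$1/p_-=d+O(\sqrt t+d^6).$$

Thus, as $t\to0$ and locally uniformly in $0\le m<h_0$,
$$p_-=d^{-1}+O(d^4)+o(1),\qquad p_+=O(d^4)+o(1).$$
The constants in the $O$-terms do not depend on $d$. Now integrate $\lambda_t=\chi(p_-+p_+)$ and $\kappa\theta_t=2\lambda^2(p_--p_+)$ in time. This gives
$$
\frac{\kappa w}{t^2}=\frac1{d^2}+O(d^3)+o(1),\qquad \frac{\kappa\theta}{t^3}=\frac2{3d^3}+O(d^2)+o(1). \tag{5.6}
$$

Consider the rescaled functions $\mu^{-2}w(\mu t,m)$ and $\mu^{-3}\theta(\mu t,m)$ as $\mu\to0$. By (2.4) and (5.3), they are uniformly Lipschitz on compact subsets of $[0,1]\times[0,h_0)$. Every subsequential limit $(W,\Theta)$ has $W\ge0$, vanishes at $t=0$, and satisfies
$$\kappa WW_t=\Theta_m,\qquad \Theta_t=W_m,\qquad \Theta(t,0)=0 .$$
The pair
$$\bar W=\frac{t^2}\kappa\,\Pi_{h_0}(m),\qquad \bar\Theta=\frac{t^3}{3\kappa}\,\Pi_{h_0}'(m)$$
has the same properties, and $\bar W_t\ge0$. By (1.2) and (5.6),
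$$W-\bar W=O(d^3),\qquad \Theta-\bar\Theta=O(d^2).$$

Apply (4.1), with $K(\xi)=\kappa\xi$, on $[0,1]\times[0,h_0-d]$. It gives
$$\int_0^{h_0-d}\mathcal E(1,m)\,dm\le Cd^5 .$$
Letting $d\to0$ shows that $W(1,\cdot)=\bar W(1,\cdot)$. Hence $\lambda^2/t^2\to\Pi_{h_0}(m)$ locally uniformly.

Finally, $\Pi_{h_0}(\rho_*c_*Y)=(\rho_*c_*)^{-2}\Pi_\ell(Y)$. With (5.4) and $M^2-1=\rho^2\lambda^2$, this proves Theorem 1(c). ∎

## 6. Proof of Theorem 2

Beyond $T_1$, the functions $R$ and $S$ may change sign. In one round trip, both the damping at the shock and the nonlinear steepening have relative size $\sqrt\varepsilon$. Smallness alone therefore does not close the estimates. We use the fact that the reflection coefficient is close to $-1$, so that the steepening cancels to leading order.

Suppose the solution exists on $[0,T]$ with $T\ge T_1$, has states in $\mathcal N$, has $w>0$ for $t>0$, and satisfies
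$$|R|,\,|S|\le\Gamma\varepsilon\,h(t)^{-1-\sigma}. \tag{6.1}$$
Note that $h\asymp1+t$, and $h\asymp1+z$ on the shock.

The constant $\Gamma$ will be chosen below, and $\varepsilon$ is small depending on $\Gamma$. Constants marked with the subscript $\Gamma$ may depend on $\Gamma$. **All other constants are independent of $\Gamma$.** No constant depends on $T$ or $\varepsilon$.

**Step 1: the states.** Integrating (2.4) and (2.9) gives, in turn,
$$w=O_\Gamma(\varepsilon),\qquad \theta=O_\Gamma(\varepsilon^2),\qquad |w_m|+|\dot\theta|=O_\Gamma(\varepsilon^{3/2}h^{-1-\sigma}).$$
Hence
$$w(t,m)=F\big(0,V(t,h(t))\big)+O_\Gamma(\varepsilon^{3/2}).$$
By (B), for $t\ge T_1/2$,
$$w\asymp\varepsilon,\qquad \lambda\asymp\sqrt\varepsilon,\qquad \dot h=k+O(\varepsilon),\qquad b=b_*+O(\varepsilon). \tag{6.2}$$
Hypothesis (B) also gives $a=O(\varepsilon h^{-1-\sigma})$, and so $\dot w=a-b\dot\theta=O(\varepsilon h^{-1-\sigma})$.

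The shock crosses each Mach line of $V$ at most once, by transversality. So $a$ has at most $\Lambda$ jumps, and between them $\dot a=O(\varepsilon h^{-2-\sigma})$. Consequently, for $t\ge T_1/2$,
$$|A|\le C\varepsilon^{7/4}h^{-1-\sigma},\qquad |\dot A|\le C\varepsilon^{7/4}h^{-2-\sigma}\ \text{ between the jumps.} \tag{6.3}$$

**Step 2: one round trip.** Take a ray on which Lemma 1 holds, ending at a point with $T_1\le t\le T$. Each full leg takes a time $\asymp\sqrt\varepsilon\,h$. So we can trace the ray back to a wall point with time in $[T_1/2,3T_1/4]$.

Let $W_0,W_1,\dots$ be the values of $Z$ at its successive wall points from then on. By (3.2), $|W_0|\le C\varepsilon^{7/4}$. On other quantities, the subscript $n$ denotes the value at the shock point between wall points $n$ and $n+1$.

The two legs meeting at that shock point both have length $h_n$. On them, $w=w_n+O_\Gamma(\varepsilon^{3/2})$ by (2.4). So each of their integrals in (2.6) equals $I_n(1+O_\Gamma(\sqrt\varepsilon))$, where
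$$I_n=\frac{h_nK'(w_n)}{4\lambda_n^{5/2}}\asymp h_n\varepsilon^{-5/4}.$$
Put $\Sigma_n=|W_n|+|W_{n+1}|$. By (6.1), $I_n\Sigma_n=O_\Gamma(\sqrt\varepsilon)$. Thus (2.6) gives
$$Z_{\rm in}=W_n-I_nW_n^2+O_\Gamma(\varepsilon)\Sigma_n,\qquad Z_{\rm out}=W_{n+1}+I_nW_{n+1}^2+O_\Gamma(\varepsilon)\Sigma_n .$$
Since $\alpha_n,\beta_n=1+O(\sqrt\varepsilon)$, relation (2.7) becomes
$$\alpha_nW_{n+1}+\beta_nW_n+I_n(W_{n+1}+W_n)(W_{n+1}-W_n)=2A_n+O_\Gamma(\varepsilon)\Sigma_n. \tag{6.4}$$

A first consequence is $W_{n+1}+W_n=2A_n+O_\Gamma(\sqrt\varepsilon)\Sigma_n$. With (6.3), this gives
$$I_n|W_{n+1}+W_n|\le C\sqrt\varepsilon\,h_n^{-\sigma}+C_\Gamma\varepsilon .$$
This is the cancellation: the term of order $\sqrt\varepsilon$ does not involve $\Gamma$.

Insert this bound in (6.4), and use $\alpha_n+\beta_n=2+O(\varepsilon)$. We obtain
$$\big|\alpha_n(W_{n+1}-A_n)+\beta_n(W_n-A_n)\big|\le\big(C\sqrt\varepsilon\,h_n^{-\sigma}+C_\Gamma\varepsilon\big)\big(\Sigma_n+|A_n|\big).$$
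Now $\Sigma_n\le|W_n-A_n|+|W_{n+1}-A_n|+2|A_n|$, and $\beta_n/\alpha_n=1-2(b_*+k)\lambda_n+O(\varepsilon)$. Hence
$$
|W_{n+1}-A_n|\le\Big(1-2(b_*+k)\lambda_n+C\sqrt\varepsilon\,h_n^{-\sigma}+C_\Gamma\varepsilon\Big)|W_n-A_n|+C\sqrt\varepsilon\,|A_n|. \tag{6.5}
$$

**Step 3: summation.** Consecutive shock points are separated by the time $2\lambda_nh_n+O_\Gamma(\varepsilon h_n)$. Therefore
$$h_{n+1}/h_n=1+2k\lambda_n+O_\Gamma(\varepsilon). \tag{6.6}$$
By (2.2) and the assumption on $\sigma$, we can fix $\tau$ with
$$1+\sigma<\tau<1+b_*/k .$$
Put $y_n=h_n^\tau|W_n-A_n|$, and combine (6.5) with (6.6). The term $-2(b_*+k-\tau k)\lambda_n\le-c\sqrt\varepsilon$ absorbs all the $O_\Gamma(\varepsilon)$ terms. So
$$y_{n+1}\le\big(1+C\sqrt\varepsilon\,h_n^{-\sigma}\big)y_n+Ch_n^\tau\big(\sqrt\varepsilon\,|A_n|+|A_{n+1}-A_n|\big).$$

By (6.3), the last term is at most $C\sqrt\varepsilon\,\varepsilon^{7/4}h_n^{\tau-1-\sigma}$, except for at most $\Lambda$ indices. For those indices the same bound holds without the factor $\sqrt\varepsilon$.

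By (6.6), $h_{n+1}\ge(1+c\sqrt\varepsilon)h_n$. Hence
$$\sum_j\sqrt\varepsilon\,h_j^{-\sigma}\le C,\qquad \sum_{j\le n}\sqrt\varepsilon\,h_j^{\tau-1-\sigma}\le Ch_n^{\tau-1-\sigma}.$$
The discrete Gronwall inequality gives $y_n\le C\varepsilon^{7/4}h_n^{\tau-1-\sigma}$. By (6.3) and (6.5),
$$|W_{n+1}|\le C\varepsilon^{7/4}h_n^{-1-\sigma}.$$

**Step 4: continuation.** The endpoint of the ray is reached from its last wall point by at most two legs and one shock reflection. On each leg, $Z$ changes by a factor $1+O_\Gamma(\sqrt\varepsilon)$. Using (2.7), (6.2) and (6.3), and also (3.2) for $t\le T_1$, we obtain
$$|R|,\,|S|\le\Gamma_0\,\varepsilon h^{-1-\sigma}\quad\text{on }[0,T],$$
with $\Gamma_0$ independent of $\Gamma$.

By (6.2) and Lemma 2, the solution extends a little beyond $T$. On a sufficiently short extension, each ray reflects at most once. So (2.6) and (2.7) give the same bound there with a constant $2\Gamma_0+C$.

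Choose $\Gamma=2\Gamma_0+C$, and then choose $\varepsilon_0$. Then (6.1) holds for $T=T_1$ and can always be continued. It also passes to limiting times, since it bounds the gradient and (6.2) bounds $w$ from below. The solution is therefore global, and it is unique by Proposition 3.

Since $1+t\asymp1+X$, (6.1) gives the stated gradient bound. Integrating it shows that $U$ has a limit, approached at the rate $\varepsilon(1+X)^{-\sigma}$. The wall and shock conditions identify this limit as $(Q(V_\infty),0)$. The shock is orthogonal to $U-V$, so its direction converges at the same rate. ∎

## 7. Proof of Theorem 3

Apply Theorem 1 to a fan with the same center and a fixed turning angle. The angle of $V$ increases at a positive rate along the shock. So it has increased by $\varepsilon$ at a time $t_e\asymp\varepsilon$.

Up to $t_e$, this is also the solution for the fan of angle $\varepsilon$. The estimates of §§3 and 5 thus hold on $[0,t_e]$ with constants independent of $\varepsilon$.

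After $t_e$, the shock sees the constant end state $V_\infty$, so $a=0$. Let $w_\infty=F(0,V_\infty)$, with corresponding values $\lambda_\infty$ and $\nu_\infty$. Then
$$w_\infty\asymp\varepsilon,\qquad\lambda_\infty\asymp\varepsilon^{1/2},\qquad\nu_\infty\asymp\varepsilon^{3/2}.$$
Continue the solution as far as possible by Lemma 2. Only times $t=O(\sqrt\varepsilon)$ will be needed.

**Step 1: an invariant region.** For $t\ge t_e$, the states on the shock are
$$r=\nu(F(\theta,V_\infty))+\theta,\qquad s=\nu(F(\theta,V_\infty))-\theta .$$
We have $ds/d\theta=-1-b\lambda$, and $F(\theta,V_\infty)=w_\infty(1+O(\sqrt\varepsilon))$ for $|\theta|\le\nu_\infty$. So for $0\le s\le2\nu_\infty$ the shock condition reads $r=\Phi(s)$, where
$$\Phi(\nu_\infty)=\nu_\infty,\qquad \Phi'=-\frac{1-b\lambda}{1+b\lambda}\in(-1,\,-1+C\sqrt\varepsilon). \tag{7.1}$$

Let $s_e$ and $r_e=\Phi(s_e)$ be the values on the shock at time $t_e$. At that time $r_m\ge0\ge s_m$, and $r=s$ at the wall. Hence $s_e\le s\le r\le r_e$. By (5.3) and (5.5),
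$$0<s_e\le\nu(t_e,0)\le C\varepsilon^3 .$$
With (7.1), this gives
$$r_e=(2+O(\sqrt\varepsilon))\,\nu_\infty,\qquad \Phi(r_e)=O(\sqrt\varepsilon)\,\nu_\infty. \tag{7.2}$$

Since $\Phi$ is a decreasing contraction fixing $\nu_\infty$, it maps $[s_e,r_e]$ into itself. Following rays, we conclude that
$$0<s_e\le r,\,s\le r_e\qquad(t\ge t_e). \tag{7.3}$$
Thus $\lambda\le C\sqrt\varepsilon$, the states stay well inside $\mathcal N$, and $w$ is bounded below for $t\ge t_e$.

By Lemma 2, the solution can end only if its gradient becomes unbounded. By Proposition 3, its maximal time is $T_\varepsilon$.

**Step 2: a one-sided bound at the wall.** Every leg reaching the wall comes from the shock and has length at least $h_0$. Hence it has $I\ge c\varepsilon^{-5/4}$. By (2.6), whatever the sign of $Z$,
$$Z\le1/I\le C\varepsilon^{5/4}\quad\text{at the wall.} \tag{7.4}$$
At the wall, $Z=\lambda^{1/2}\nu_t$, and $\lambda\asymp\nu^{1/3}$. So
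$$\partial_t(\nu/\nu_\infty)^{7/6}\le C\varepsilon^{-1/2}\quad\text{at the wall.} \tag{7.5}$$

**Step 3: the lower bound.** Consider times $t\le c_1\sqrt\varepsilon$ with $t<T_\varepsilon$, where $c_1$ is a small constant. By (7.5), $\nu\le\nu_\infty/2$ at the wall.

A ray crossing $t=t_e$ has $Z\ge0$. This value does not increase until the ray next meets the shock. It arrives there from the wall, so $s\le\nu_\infty/2$ and $0\le Z_{\rm in}\le C\varepsilon^{5/4}$.

The ray leaves the shock with $r=\Phi(s)\ge\nu_\infty$ and $|Z_{\rm out}|\le C\varepsilon^{5/4}$. On the reflected leg $\nu\ge\nu_\infty/2$, so $\lambda\asymp\sqrt\varepsilon$. Before time $c_1\sqrt\varepsilon$, this leg therefore covers a length at most $Cc_1$, and it accumulates $I\le Cc_1\varepsilon^{-5/4}$.

For small $c_1$, the leg does not reach the wall, and $|Z|$ at most doubles on it. So the gradient stays bounded, and $T_\varepsilon\ge c_1\sqrt\varepsilon$.

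**Step 4: the upper bound.** Each leg takes time at most $C\sqrt\varepsilon$. Suppose that $T_\varepsilon>C_1\sqrt\varepsilon$, with $C_1$ a large fixed constant. Then the ray leaving the shock at time $t_e$ completes four legs, each of length $h_0+O(\sqrt\varepsilon)$.

Let $I_{12}$ and $I_{34}$ be the integrals in (2.6) over its first and second round trips. The integrand is
$$\frac{\kappa}{4\lambda_\infty^{5/2}}\Big(\frac\nu{\nu_\infty}\Big)^{-5/6}(1+O(\varepsilon)).$$
Put $I_*=\kappa h_0/(2\lambda_\infty^{5/2})\asymp\varepsilon^{-5/4}$.

On legs 3 and 4, one invariant equals $\Phi(r_e)$ and the other is at most $r_e$. By (7.2), $\nu\le(1+C\sqrt\varepsilon)\nu_\infty$ there. Hence
$$I_{34}\ge(1-C\sqrt\varepsilon)I_*. \tag{7.6}$$

On legs 1 and 2, one invariant equals $r_e$ and the other is positive. So $\nu\ge(1-C\sqrt\varepsilon)\nu_\infty$ there. We improve this near the wall.

Let $t_w$ be the time at which leg 1 reaches the wall. At that point $\nu=r_e\ge1.9\,\nu_\infty$. By (7.5), $\nu\ge\nu_\infty$ on the wall for $t_w-c\sqrt\varepsilon\le t\le t_w$.

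Take the point of leg 1 at height $m$. The upward characteristic through it left the wall at a time in $[t_w-C\sqrt\varepsilon\,m,\ t_w]$. So there is a constant $c_2>0$ such that, for $m\le c_2$, this point has $s\ge\nu_\infty$ and hence $\nu\ge1.4\,\nu_\infty$. It follows that
$$I_{12}\le(1-c_3)I_* \tag{7.7}$$
for small $\varepsilon$, with $c_3>0$ independent of $\varepsilon$.

By continuity, (7.6) and (7.7) hold, with slightly changed constants, for rays leaving the shock just before $t_e$. Choose such a ray on which Lemma 1 holds. By (5.2), it starts with $Z_0\ge c\varepsilon^{3/4}$, so
$$0<1/Z_0\le C\sqrt\varepsilon\,I_* .$$

Its first round trip takes a time $\asymp\sqrt\varepsilon$, so it returns to the shock after $t_e$, when $a=0$. By (2.6) and (2.7), it is reflected with
$$\frac1{Z_{\rm out}}=-\frac\alpha\beta\Big(\frac1{Z_0}+I_{12}\Big).$$
For the second round trip, (2.6) requires $1+I_{34}Z_{\rm out}>0$. This means
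$$I_{34}<\frac\alpha\beta\Big(\frac1{Z_0}+I_{12}\Big)\le(1-c_3+C\sqrt\varepsilon)\,I_* .$$
For small $\varepsilon$ this contradicts (7.6). Hence $T_\varepsilon\le C_1\sqrt\varepsilon$. ∎
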